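\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Aspherical Lefschetz fibrations]
{Aspherical and complex hyperbolic \\ Lefschetz fibrations over the $2$--sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the total space of a Lefschetz fibration over the $2$--sphere can be aspherical, answering a question of Baykur and Hamada. The product of a genus--$5$ and a genus--$2$ surface carries such a fibration, of genus $21$ and with $96$ critical points. We then prove a virtual fibering theorem, which applies in particular to every smooth complex surface that is a finite branched cover of a product of two curves of genus at least two. It gives Lefschetz fibrations over the $2$--sphere on compact complex hyperbolic surfaces. These total spaces are negatively curved and lie on the Bogomolov--Miyaoka--Yau line.
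\end{abstract}

\maketitle

\setcounter{secnumdepth}{2}
\tableofcontents

\section{Introduction}

By Donaldson's theorem \cite{Don}, every closed symplectic $4$--manifold becomes a Lefschetz fibration over $S^2$ after blowing up. Much less is known about which manifolds fiber with no blow-ups. It was only recently shown, by Baykur and Hamada \cite{BH}, that a Lefschetz fibration over $S^2$ need not have a section. Some of their examples are symplectically aspherical, and they ask whether the total space can be aspherical, or even hyperbolic \cite[Section~4.4]{BH}. They also check that their own genus--$9$ candidate has no metric of negative curvature. Our first theorem answers the asphericity question with a very familiar manifold.

\begin{mainthm}\label{thm:a}
The product $\Sigma_5\times\Sigma_2$ admits a genus--$21$ Lefschetz fibration over $S^2$ with $96$ critical points. If $m=5$ or $m\geq 9$, and $n\geq2$, then $\Sigma_m\times\Sigma_n$ admits Lefschetz fibrations over $S^2$ of arbitrarily large genus.
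\end{mainthm}

Negative curvature is not an obstruction either.

\begin{mainthm}\label{thm:b}
There are compact complex hyperbolic surfaces that admit Lefschetz fibrations over $S^2$, of arbitrarily large genus. In particular, the total space of a Lefschetz fibration over $S^2$ can have strictly negative sectional curvature and satisfy $c_1^2=3c_2>0$.
\end{mainthm}

Theorem~\ref{thm:b} is an application of the following virtual fibering theorem.

\begin{mainthm}\label{thm:c}
Let $X$ be a closed connected oriented $4$--manifold, let $C$ and $B$ be closed connected oriented surfaces of genus at least $2$, and let $(q,h)\colon X\to C\times B$ be a smooth map. Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The manifolds $X$, $C$, $B$ are complex, the map $(q,h)$ is holomorphic and surjective, and its differential does not vanish identically along any curve.
\item The map $h$ is a Lefschetz fibration or a surface bundle, and there is a nonseparating simple closed curve $\gamma\subset B$ of regular values such that $(q,h)\colon h^{-1}(\gamma)\to C\times\gamma$ is an orientation-preserving covering branched along a closed braid.
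\end{enumerate}
Then some finite unbranched cover of $X$ admits Lefschetz fibrations over $S^2$ of arbitrarily large genus.
\end{mainthm}

The last condition in (i) holds if $(q,h)$ is finite, and also if the fibers of $h$ are reduced. So the theorem applies to all products of curves of genus at least $2$ and to all their smooth finite branched covers, among them the Atiyah--Kodaira surface bundles of positive signature \cite{Ati,Kod}. Case (ii) involves no complex structure. The bounds on the genera of $C$ and $B$ cannot be lowered; see Section~\ref{sec:epilogue}. We do not settle the real hyperbolic case of the question in \cite{BH}.

The fibrations in Theorems~\ref{thm:a} and~\ref{thm:b} have no continuous sections, simply because $\pi_2=0$. This gives a proof that sections need not exist which uses no monodromy factorization and no computer calculation, although in larger genus than in \cite{BH}.

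Earlier results on aspherical total spaces concern bases of positive genus or are negative. Ball quotients that are Lefschetz fibrations over surfaces of genus $1$ and $2$ are studied by Baykur, Stipsicz and Szab\'o \cite{BSS}. Chen and Matveyev \cite{CM} showed that a symplectic Lefschetz fibration on $S^1\times M^3$ has no singular fibers, and Bowden \cite{Bow} extended this to circle bundles. For recent work toward symplectic real hyperbolic $4$--manifolds, see Lin and Martelli \cite{LM}.

Here is the idea of the construction. Let $\pi\colon V\to E$ be a branched covering of a torus, and let $\wp\colon E\to S^2$ be the quotient by $\pm1$. The map
\[
V\times E\to S^2,\qquad (v,y)\mapsto \wp(\pi(v)+y),
\]
has no base points, but it is critical along four closed surfaces. These cannot be removed, since $V\times E$ has no Lefschetz fibration over $S^2$. We choose $V$ with two such structures, which induce the same map $V\to S^2$ but whose critical surfaces meet $V\times\{0\}$ in disjoint sets. The two maps then glue to a map on the fiber sum $V\times(E_1\# E_2)$, in which each critical surface has acquired two punctures. A punctured critical surface can be split into nodes, using a branched covering of the plane with poles at the punctures. Such a covering always exists topologically, although it rarely exists holomorphically.

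Several ingredients have precedents. The gluing is modeled on the symplectic sum \cite{Gom}. We repeatedly let a large term pulled back from the base dominate a bounded one, as in Thurston's argument \cite{Thu}, and torus-valued fibrations of a similar form appear in \cite{CM}. Splitting a nonreduced fiber by means of a meromorphic section on its core is the idea behind Takamura's barking deformations \cite{Tak}. The Hurwitz existence theorem is used to repair a local defect in the treatment of multisections in \cite[Section~2.4]{BH}.

Section~\ref{sec:local} contains the local tools. In Section~\ref{sec:gluing} we prove a gluing theorem and deduce Theorem~\ref{thm:a}. Theorems~\ref{thm:b} and~\ref{thm:c} are proved in Section~\ref{sec:virtual}, and Section~\ref{sec:epilogue} discusses obstructions and questions.

\smallskip
\noindent\textit{Conventions.}
Manifolds are smooth and oriented. Charts and branched coverings preserve orientation. We write $\Sigma_g$ for the closed surface of genus $g$ and $\eu$ for the Euler characteristic. A closed braid in $C\times S^1$ is a possibly empty link transverse to the surfaces $C\times\{\theta\}$. The \emph{conorm} $m(L)$ of a linear map between Euclidean planes is the minimum of $|Lv|$ over unit vectors $v$. Thus $L+L'$ is invertible whenever $m(L)>\|L'\|$.

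Our Lefschetz fibrations over $S^2$ have connected fibers, distinct critical values, and at least one critical point, and all their nodes are positive. They are automatically relatively minimal when $\pi_2(X)=0$, so those in Theorems~\ref{thm:a} and~\ref{thm:b} meet all the conventions of \cite{BH}. The map $h$ in Theorem~\ref{thm:c} may have disconnected fibers and repeated critical values. Our general reference is \cite{GS}.

\section{Admissible maps and critical surfaces}\label{sec:local}

\subsection{Admissible maps}

A smooth map from a compact $4$--manifold to a surface is \emph{admissible} if each critical point is interior and has complex charts, on the source and the target, in which the map is holomorphic with an isolated critical point.

\begin{lem}\label{lem:morsify}
Let $X$ be closed and connected, and let $f\colon X\to S^2$ be an admissible map with at least one critical point. Then $f$ is homotopic to a Lefschetz fibration. The number of critical points does not decrease, and it is unchanged if all of them are nondegenerate.
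\end{lem}

\begin{proof}
In a chart about a critical point, add to $f$ a small generic complex linear function multiplied by a cutoff that equals $1$ near the point. This splits the point into as many nondegenerate critical points as its Milnor number, and creates none where the cutoff varies. Adding small constants multiplied by cutoffs separates the critical values. The fibers are connected because $X$ is connected and $S^2$ is simply connected \cite[Proposition~8.1.9]{GS}.
\end{proof}

In particular, if $X$ admits a Lefschetz fibration over $S^2$, then so does every connected finite cover of $X$.

\subsection{Splitting a critical surface}

Let $G$ be a compact surface with a collar $[0,2]\times\partial G$, where $\partial G$ corresponds to $t=0$. Let $\phi_0\colon G\to\C$ be a smooth function that vanishes outside $[0,1)\times\partial G$, and that has the form
\[
\phi_0(t,\vartheta)=r(t)\,c(\vartheta)
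\]
on the collar. Here $r'<0$ on $[0,1)$ and $c\colon\partial G\to S^1$ is a covering map. We assume that $\phi_0$ preserves orientation on $[0,1)\times\partial G$, and we write $\deg c$ for the number of sheets of $c$. If $D\subset\C$ is a closed disk about $0$, then the map
\[
f_0\colon G\times D\to\C,\qquad f_0(u,z)=z^2+\phi_0(u),
\]
is critical along the surface $\{z=0,\ \phi_0=0\}$.

\begin{lem}\label{lem:split}
Suppose that $c$ has at least two sheets on the boundary of each component of $G$. Then an arbitrarily $C^0$--small change of $f_0$, supported in the interior of $G\times D$, gives an admissible map. This map has exactly $\deg c-\eu(G)>0$ critical points, all nondegenerate.
\end{lem}

\begin{proof}
We may assume that $G$ is connected, of genus $g$ and with $b$ boundary circles. Let $n_1,\dots,n_b$ be the degrees of $c$ on these circles, and let $n\geq2$ be their sum.

A permutation of cycle type $(n_1,\dots,n_b)$ is a product of $n-b$ transpositions. Append $b-1$ pairs of equal transpositions joining consecutive cycles, and $g$ further pairs of equal transpositions. The resulting word is the monodromy of a connected simple branched covering of the unit disk with
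\[
n+b-2+2g=n-\eu(G)
\]
branch values, which we place in the open disk of radius $1/2$. The covering surface has boundary degrees $n_1,\dots,n_b$, and it has genus $g$ by the Riemann--Hurwitz formula. We can therefore identify it with $G$ so that the covering $\phi_1\colon G\to\C$ equals $(1-t/4)\,c(\vartheta)$ on the collar.

Let $\mu\colon G\to[0,1]$ be a smooth function that depends only on $t$ on the collar, vanishes for $t\leq1/4$, and equals $1$ for $t\geq1/2$ and off the collar. Put $\phi=\phi_0+\varepsilon\mu\phi_1$. On the collar,
\[
\phi=\bigl(r(t)+\varepsilon\mu(t)(1-t/4)\bigr)\,c(\vartheta).
\]
For small $\varepsilon>0$ the first factor is positive and has negative derivative on all of $[0,2]$. So $\phi$ is a local diffeomorphism on the collar. Elsewhere $\phi=\varepsilon\phi_1$.

Choose a cutoff $\chi$ supported in the interior of $D$ and equal to $1$ near $0$, and set
\[
f(u,z)=z^2+\phi_0(u)+\chi(z)\bigl(\phi(u)-\phi_0(u)\bigr).
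\]
For small $\varepsilon$, the differential of $f$ in the $z$--direction is invertible whenever $z\neq0$. Near $z=0$ we have $f=z^2+\phi(u)$. Hence the critical points of $f$ are the points $(u,0)$ with $u$ a branch point of $\phi_1$. Near each of them, $f=z^2+u^2$ plus a constant, in a suitable complex coordinate $u$.
\end{proof}

\subsection{Components of fibers}

To apply Lemma~\ref{lem:split}, we must know that no component of a critical surface is closed.

\begin{lem}\label{lem:components}
Let $W$ be a compact connected $4$--manifold with nonempty boundary, and let $\lambda$ be an admissible map from $W$ to a surface. Suppose that $\partial W$ has a collar, with coordinate $s\geq0$ vanishing on $\partial W$, such that $s$ has no local minimum on any fiber of $\lambda$ in the open collar. Then every component of every regular fiber of $\lambda$ meets $\partial W$.
\end{lem}

\begin{proof}
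Let $U$ be the interior of $W$ with the finitely many singular fibers removed. These fibers have codimension two, so $U$ is connected. For $x\in U$, let $G_x$ be the component through $x$ of the fiber of $\lambda|_U$. If $G_x$ is not compact, it meets the open collar. If $G_x$ is compact, it misses the open collar, since otherwise $s$ would attain a minimum on it there.

Both alternatives are open conditions on $x$. A compact component has a product neighborhood, and a path in $G_x$ from $x$ to the open collar can be pushed into all nearby fibers. Since $U$ meets the open collar, no $G_x$ is compact.
\end{proof}

\section{The gluing construction}\label{sec:gluing}

\subsection{A genus--$5$ curve and the model map}

For $j=1,2$, let $E_j$ be an elliptic curve, with its flat metric, and let $\wp_j\colon E_j\to S^2=\CP^1$ be an even holomorphic map of degree $2$. Its critical set is the group $E_j[2]$ of $2$--torsion points. We choose these maps with disjoint sets of critical values. The fiber product
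\[
V=\{(t_1,t_2)\in E_1\times E_2\mid \wp_1(t_1)=\wp_2(t_2)\}
\]
is then a smooth curve. Each projection $\pi_j\colon V\to E_j$ is a double covering with eight branch points, so $V$ is connected and has genus $5$. Put
\[
\psi=\wp_1\pi_1=\wp_2\pi_2,\qquad P_j=\pi_j^{-1}(E_j[2]),\qquad P=P_1\cup P_2.
\]
The sets $P_1$ and $P_2$ are disjoint, and
\[
\Crit(\psi)=P,\qquad \Crit(\pi_1)=P_2,\qquad \Crit(\pi_2)=P_1.
\]

Translation in $E_1$ and translation in $E_2$ give two deformations of $\psi$. We first combine them into one family.

\begin{lem}\label{lem:theta}
Let $Q\subset V\setminus P$ be compact. There is a smooth map $\Theta(v,\eta_1,\eta_2)\in S^2$, defined for $v\in V$ and small $\eta_1,\eta_2\in\C$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Theta(v,\eta_1,0)=\wp_1(\pi_1v+\eta_1)$ and $\Theta(v,0,\eta_2)=\wp_2(\pi_2v+\eta_2)$.
\item $\Theta$ is holomorphic for $v$ near $Q$.
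\item For each $e\in E_1[2]$ there are holomorphic coordinates $z$ centered at $e$ and $\tau$ centered at $\wp_1(e)$ such that $\tau\wp_1=z^2$ and
\[
\tau\,\Theta(v,\eta_1,\eta_2)=z(\pi_1v+\eta_1)^2\pm\eta_2
\]
for $v$ near either point of $\pi_1^{-1}(e)$. The same holds with the indices $1$ and $2$ exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\notin P_2$, let $\tau_v$ be the local inverse of $\wp_2$ that sends $\psi(v)$ to $\pi_2(v)$. The map
\[
\Theta_1(v,\eta_1,\eta_2)=\wp_2\bigl(\tau_v(\wp_1(\pi_1v+\eta_1))+\eta_2\bigr)
\]
is holomorphic and satisfies (a). It is defined for $v$ in any given compact subset of $V\setminus P_2$, provided $\eta_1$ and $\eta_2$ are small.

The two points of $\pi_1^{-1}(e)$ are $v_\pm=(e,\pm t)$ for some $t\in E_2$, and $\tau_{v_-}=-\tau_{v_+}$. Take $\tau=\tau_{v_+}-t$, regarded as a small complex number. The function $\tau\wp_1$ has a double zero at $e$, so it is the square of a coordinate $z$. Since $\wp_2$ is even, the formula in (c) holds for $\Theta_1$ near $v_\pm$, with the sign $\pm$.

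Define $\Theta_2$ over $V\setminus P_1$ symmetrically. Use $\Theta_2$ on small disks about the points of $P_2$, and $\Theta_1$ outside slightly larger disks whose closures miss $Q\cup P_1$. On the annuli between them, take a convex combination in a chart of $S^2$, with coefficients depending only on $v$. This preserves (a).
\end{proof}

Fix a smooth nondecreasing function $\alpha\colon\R\to[0,1]$ that vanishes exactly on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. For $R>1$, consider the annulus
\[
Z=\{w\in\C/2\pi i\Z\mid |\sigma|\leq R+2\},\qquad \sigma=\operatorname{Re}w.
\]
For small $\delta>0$, define
\[
\eta_1(w)=\delta\,\alpha(R+\sigma)\,e^{w},\qquad
\eta_2(w)=\delta\,\alpha(R-\sigma)\,e^{-w},
\]
and
\[
\Psi\colon V\times Z\to S^2,\qquad \Psi(v,w)=\Theta(v,\eta_1(w),\eta_2(w)).
\]
By Lemma~\ref{lem:theta}(a),
\begin{equation}\label{eq:ends}
\Psi(v,w)=
\begin{cases}
\wp_1(\pi_1v+\delta e^{w}) & \text{if }\sigma\geq R+1,\\
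\wp_2(\pi_2v+\delta e^{-w}) & \text{if }\sigma\leq -R-1.
\end{cases}
\end{equation}

\begin{lem}\label{lem:model}
There is an $R$ such that the following hold for all sufficiently small $\delta>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The critical set of $\Psi$ is
\[
\{\sigma\geq R+1,\ \pi_1v+\delta e^{w}\in E_1[2]\}\ \cup\
\{\sigma\leq -R-1,\ \pi_2v+\delta e^{-w}\in E_2[2]\}.
\]
\item The map $\Psi$ is holomorphic near $Q\times\{|\sigma|<R\}$.
\item The partial differential $d_w\Psi$ is invertible on $Q\times\{|\sigma|\geq R-1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (b) follows from Lemma~\ref{lem:theta}(b). For (c), note that $\partial\Theta/\partial\eta_j$ at $(v,0,0)$ is the derivative of $\wp_j$ at $\pi_j(v)$, which is nonzero for $v\in Q$. So there is a constant $c_0$ such that both complex derivatives $\partial\Theta/\partial\eta_j$ have norm between $c_0^{-1}$ and $c_0$, for $v\in Q$ and small $\eta_1,\eta_2$. For $\sigma\geq R-1$ we have
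\[
m(d\eta_1)=\delta e^{\sigma},\qquad \|d\eta_2\|\leq(1+\max\alpha')\,\delta e^{-\sigma}.
\]
Hence $d_w\Psi$ is invertible there if $e^{2(R-1)}>c_0^2(1+\max\alpha')$. The case $\sigma\leq-R+1$ is symmetric. We fix such an $R$.

For (a), choose disks about the points of $P$, disjoint from $Q$, on which Lemma~\ref{lem:theta}(c) holds. As $\delta\to0$, the maps $\Psi(\cdot,w)$ converge to $\psi$ in $C^1$, uniformly in $w$. So for small $\delta$ they are local diffeomorphisms outside these disks. Over a disk about a point of $P_1$, the functions $z=z(\pi_1v+\eta_1(w))$ and $w$ are local coordinates, and
\begin{equation}\label{eq:local}
\tau\Psi=z^2\pm\eta_2(w).
\end{equation}
The modulus of $\eta_2$ is positive and has negative derivative in $\sigma$ for $\sigma<R+1$, so $\eta_2$ is a local diffeomorphism there. It vanishes for $\sigma\geq R+1$. Thus \eqref{eq:local} is critical exactly when $z=0$ and $\sigma\geq R+1$. The disks about $P_2$ are symmetric.
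\end{proof}

We also take $\delta$ so small that all solutions of $\pi_jv+\eta_j(w)\in E_j[2]$ lie over the interiors of the disks about $P_j$ used in this proof.

\subsection{Gluing along a neck}

Let $A=\{|s|\leq s_0\}\subset\C/2\pi i\Z$, with coordinate $\zeta=s+i\theta$. A \emph{neck} is a compact complex surface $X_0$ with boundary, together with a holomorphic map
\[
(p,\zeta)\colon X_0\to V\times A.
\]
On each component of $X_0$, we require this map to be a finite covering branched along a smooth, possibly empty, complex curve that is unramified over $A$ and misses $P\times A$. The ramification curve $\cR\subset X_0$ is then an unramified cover of $A$, and $Q=p(\cR)$ is a compact subset of $V\setminus P$.

Choose $R$, $\delta$ and $\Psi$ as above for this $Q$. Call an integer $k\geq1$ \emph{dominant} if $(R+2)/k\leq s_0$ and
\begin{equation}\label{eq:dominant}
k\,m(d_w\Psi)>\|d_v\Psi\|\cdot\max_{\cR}\,\bigl|d(p|_{\cR})/d\zeta\bigr|
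\quad\text{on }Q\times\{|\sigma|\geq R-1\}.
\end{equation}
By Lemma~\ref{lem:model}(c), all large $k$ are dominant. If $p$ is locally constant on $\cR$, then \eqref{eq:dominant} holds for every $k$. Given $k$, we write $w=k\zeta$ and $\sigma=ks$ on $X_0$.

Now let $X$ be a closed connected $4$--manifold containing $X_0$. Suppose that the complement of $\{|\sigma|<R\}$ is a disjoint union of compact manifolds $X_1$ and $X_2$, with
\[
X_1\cap X_0=\{\sigma\geq R\},\qquad X_2\cap X_0=\{\sigma\leq-R\}.
\]

\begin{prop}\label{prop:glue}
Let $k$ be dominant. Let $\lambda_j\colon X_j\to E_j$ be admissible maps that have no critical points in $X_0$ and no critical values in $E_j[2]$, and that satisfy
\[
\lambda_1=\pi_1p+\delta e^{w},\qquad \lambda_2=\pi_2p+\delta e^{-w}
\qquad\text{on }R\leq|\sigma|\leq R+2.
\]
Put $G_j=\lambda_j^{-1}(E_j[2])$. Assume that $k\geq2$, or that each component of $G_1\cup G_2$ has at least two boundary circles. Then the map
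\[
f_0=
\begin{cases}
\Psi(p,w)&\text{on }\{|\sigma|\leq R+2\},\\
\wp_j\lambda_j&\text{on }X_j\setminus\{|\sigma|<R+1\}
\end{cases}
\]
is homotopic to a Lefschetz fibration $X\to S^2$.
\end{prop}

\begin{proof}
The two formulas agree on the overlap by \eqref{eq:ends}. We first show that $f_0$ is admissible away from $G_1\cup G_2$. This is clear where $f_0=\wp_j\lambda_j$, since $\wp_j$ is a local diffeomorphism off $E_j[2]$. On $\{|\sigma|\leq R+2\}\setminus\cR$, the map $(p,w)$ is a local diffeomorphism. By Lemma~\ref{lem:model}(a), all critical points of $f_0$ in this set lie on $G_1\cup G_2$.

Along $\cR$, which is locally parametrized by $\zeta$, we have
\[
d(f_0|_{\cR})=k\,d_w\Psi+d_v\Psi\circ d(p|_{\cR}).
\]
By \eqref{eq:dominant}, this is invertible for $|\sigma|\geq R-1$. Near $\cR\cap\{|\sigma|<R\}$ the map $f_0$ is holomorphic, by Lemma~\ref{lem:model}(b). Its critical points there lie among those of $f_0|_{\cR}$. This restriction is holomorphic, and it is nonconstant on each component because each component reaches $|\sigma|>R-1$. So these critical points are isolated, as required.

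Next, on the collar $R\leq|\sigma|\leq R+2$, the fibers of $\lambda_j$ are complex curves. The function $w$ is not locally constant on any of them, because $\pi_jp$ is finite on the fibers of $w$. So $|\sigma|$ is a nonconstant harmonic function on each component of such a curve, and it has no interior local minimum. Lemma~\ref{lem:components}, applied to each component of $X_j$, shows that every component of $G_j$ has nonempty boundary.

Fix $e\in E_1[2]$, put $G=\lambda_1^{-1}(e)$, and take $z$ and $\tau$ from Lemma~\ref{lem:theta}(c). The part of $G$ in the collar misses $\cR$, and $(\zeta,z\circ\lambda_1)$ are local holomorphic coordinates near it. In particular, $\zeta$ maps this part to the annulus $\{R\leq\sigma\leq R+2\}$ by an unramified covering. Since $e$ is a regular value, $G$ has a neighborhood $G\times D$ in $X_1$ whose second coordinate is $z\circ\lambda_1$. We choose it so that $\zeta$ is constant on the disks $\{u\}\times D$ in the collar. By \eqref{eq:local},
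\[
\tau f_0(u,z)=z^2+\phi_0(u),
\]
where $\phi_0=\pm\eta_2(w)$ on the collar and $\phi_0=0$ elsewhere.

This is the situation of Lemma~\ref{lem:split}, with $t=\sigma-R$ and $c=\pm e^{-ik\theta}$. The degree of $c$ on each boundary circle is a positive multiple of $k$. Under either of our assumptions, $c$ therefore has at least two sheets on the boundary of each component of $G$.

Apply Lemma~\ref{lem:split} to each of the eight surfaces $\lambda_j^{-1}(e)$, using disjoint neighborhoods that contain no other critical points of $f_0$. The result is an admissible map homotopic to $f_0$, with at least one critical point. Lemma~\ref{lem:morsify} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:a}}

\subsubsection*{The genus--$21$ fibration}
Let $y_j$ be the flat coordinate at the origin of $E_j$. Remove the disks $|y_j|<\delta e^{-R-2}$, and identify the adjacent annuli by
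\[
y_1=\delta e^{\zeta},\qquad y_2=\delta e^{-\zeta},\qquad |s|\leq R+2.
\]
This gives a genus--$2$ surface $B$ containing an annulus $A$. Put $X=V\times B$ and $X_0=V\times A$, and let $p$ be the projection to $V$. Here $\cR$ is empty, so $k=1$ is dominant. We have $X_j=V\times(E_j\setminus\{|y_j|<\delta e^R\})$, and the maps
\[
\lambda_j(v,y)=\pi_j(v)+y
\]
are submersions with the required form on the collars.

For $e\in E_j[2]$, the surface $\lambda_j^{-1}(e)$ is the graph of $e-\pi_j$ over the complement of two disks in $V$. It is connected, has two boundary circles, and has Euler characteristic $-10$. So Proposition~\ref{prop:glue} gives a Lefschetz fibration on $X\cong\Sigma_5\times\Sigma_2$.

The map $f_0$ has no critical points off these eight surfaces. By Lemma~\ref{lem:split}, each surface is replaced by $2+10=12$ nodes, which gives $96$ in total. The fiber genus $g$ is determined by
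\[
16=\eu(X)=4-4g+96,
\]
so $g=21$. One can also see the fiber directly. It consists of four copies of $V$, two on each side of the neck, joined in a cycle by four tubes.

\subsubsection*{Other products}
Since $\Sigma_9$ is an unbranched double cover of $\Sigma_5$, we may assume that $m=5$ or $m\geq10$. Let $p\colon\Sigma_m\to V$ be the identity if $m=5$, and otherwise a holomorphic double covering branched at $2m-18$ points outside $P$. In both cases $\pi_jp$ is surjective on fundamental groups.

Let $B_1=E_1$, and let $B_2$ be a curve of genus $n-1$. Let $y_1\colon B_1\to E_1$ be the identity. Let $y_2\colon B_2\to E_2$ be the identity if $n=2$, and otherwise a double covering with very general branch values. Choose points $o_j\in y_j^{-1}(0)$. For an integer $N\geq1$, the maps
\[
\lambda_j\colon\Sigma_m\times B_j\to E_j,\qquad \lambda_j(x,u)=\pi_jp(x)+Ny_j(u),
\]
are holomorphic with isolated critical points, and no point of $E_j[2]$ is a critical value. Their fibers are reduced and they are surjective on fundamental groups, so their fibers are connected, by Stein factorization. The fiber over a point of $E_j[2]$ meets $\Sigma_m\times\{o_j\}$ transversely in at least two points.

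Form the connected sum of $B_1$ and $B_2$ at $o_1$ and $o_2$ as before, using the coordinates $Ny_j$ and a sufficiently small $\delta$. The map $p$ is locally constant on the ramification curve of the neck, so $k=1$ is dominant. Proposition~\ref{prop:glue} gives a Lefschetz fibration on $\Sigma_m\times\Sigma_n$.

Each component of $G_1$ is an $N^2$--fold unbranched cover of $\Sigma_m$ with some disks removed. By Lemma~\ref{lem:split}, the number of critical points tends to infinity with $N$. The Euler characteristic of the total space is fixed, so the genus also tends to infinity. \qed

\section{Virtual fibrations}\label{sec:virtual}

We now prove Theorem~\ref{thm:c}. In general the branch curve of $(q,h)$ moves as one goes around the neck, so we need a large $k$ in Proposition~\ref{prop:glue}. This in turn requires large genus on both sides of the neck, which a cyclic cover of $B$ supplies. The order of the choices matters. We fix the neck first, then $k$, then the cover, and last a large integer $N$.

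\subsection{Preparing the map}\label{subsec:prepare}

Replace $C$ by an unbranched cover of genus at least $10$, and $X$ by a component of the pulled-back cover. This preserves both hypotheses. Choose a smooth double branched covering $\kappa\colon C\to V$ whose branch values lie outside $P$, and put
\[
p=\kappa\circ q,\qquad T=\Crit(\kappa)\cup\kappa^{-1}(P).
\]
The maps $\pi_j\kappa$ are local diffeomorphisms off the finite set $T$.

In case (i) we choose $\kappa$ with more care. Call a critical point of $h$ \emph{ordinary} if there are holomorphic coordinates $(a,b)$ near it in which $h$ is a power of $b$ and $\partial q/\partial a\neq0$. Only finitely many curves are contracted to points by $(q,h)$, and only finitely many critical points of $h$ outside these curves are not ordinary. Let $S\subset C$ be the image under $q$ of all these curves and points. This is a finite set. After precomposing $\kappa$ with a diffeomorphism of $C$, we may assume that
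\begin{equation}\label{eq:kappa}
S\cap T=\emptyset,\qquad \kappa\text{ is holomorphic near }S\cup T.
\end{equation}

\subsubsection*{The neck}
In case (i), outside a finite subset of $B$, the map $h$ is a submersion and $(q,h)$ is a finite covering branched along a smooth curve that is unramified over $B$. Let $\gamma$ be a nonseparating simple closed curve avoiding this finite set. In both cases, $(q,h)\colon h^{-1}(\gamma)\to C\times\gamma$ is now a covering branched along a closed braid.

By general position, a small fiber-preserving isotopy of $C\times\gamma$ makes this braid disjoint from $T\times\gamma$ and makes $\kappa\times\mathrm{id}$ injective on it. Thus $(p,h)\colon h^{-1}(\gamma)\to V\times\gamma$ is homotopic, over $\gamma$, to a covering branched along a closed braid that misses $P\times\gamma$. Identify $\gamma$ with $\{s=0\}\subset\C/2\pi i\Z$, and isotope the braid to be real analytic. It then extends to a smooth complex curve in $V\times A$, unramified over $A$ and missing $P\times A$, for a sufficiently thin annulus $A=\{|s|\leq s_0\}$.

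Let $X_0\to V\times A$ be the holomorphic covering branched along this curve, with the same monodromy. This is a neck. Over $\gamma$, the surface bundles $X_0\to A$ and $h$ are topologically isomorphic, and such an isomorphism is fiberwise isotopic to a smooth one. We may therefore identify $A$ with a neighborhood of $\gamma$ in $B$, and $X_0$ with $h^{-1}(A)$, so that $h=\zeta$. After a homotopy supported near $X_0$, the map $p$ agrees on $X_0$ with the holomorphic projection to $V$.

\subsubsection*{Two further homotopies}
Choose a closed disk $\Delta\subset B\setminus A$ of regular values. Let $F$ be a fiber of $X_0\to A$, and let $p_F\colon F\to V$ be the restriction of $p$. It is holomorphic and nonconstant on each component. Transport along an arc identifies $h^{-1}(\Delta)$ with $F\times\Delta$. After a homotopy supported near this set, we may assume that
\begin{equation}\label{eq:disk}
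p(x,u)=p_F(x)\qquad\text{on }F\times\Delta.
\end{equation}
In case (ii), we also homotope $p$ to be constant near each critical point of $h$. In case (i), all our homotopies are supported away from the singular fibers of $h$, so $p=\kappa q$ still holds near those fibers.

\subsubsection*{The constants}
Choose $R$ and $\delta$ for the neck $X_0$. Fix a horizontal distribution for $h$ away from its critical set. Let $L$ bound the derivatives of $\pi_1p$ and $\pi_2p$ along horizontal lifts of unit vectors over $A$. Choose a dominant integer $k\geq2$ with
\begin{equation}\label{eq:k}
k\delta>L,\qquad (R+2)/k<s_0.
\end{equation}

\subsection{Maps to the two tori}

Let $\widetilde B\to B$ be the cyclic cover of degree $2k$ dual to $\gamma$. Let $\widetilde X$ be a component of the pulled-back cover of $X$, and keep the names $p$ and $h$ for the lifted maps.

Two opposite lifts of $\gamma$ cut $\widetilde B$ into connected surfaces $B_1$ and $B_2$. Each has two boundary circles and genus $k(g(B)-1)\geq k$. On one of the two corresponding lifts of $A$, replace $\zeta$ by $-\zeta$, so that $B_1$ lies on the side $s\geq0$ in both. The part of $\widetilde X$ over these two annuli is a neck, with the same constants $R$, $\delta$, $k$ and $L$. As in Proposition~\ref{prop:glue}, it determines manifolds $X_j\subset h^{-1}(B_j)$. We construct $\lambda_1$; the construction of $\lambda_2$ is the same, with $-\zeta$ in place of $\zeta$.

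Cap each boundary circle of $B_1$ by a disk with coordinate $e^{\zeta}$, obtaining a closed surface $\widehat B_1$. There is a branched covering $y\colon\widehat B_1\to E_1$ of degree $k$ that is totally ramified over two distinct points $t_1,t_2\in E_1[2]$. Indeed, a $k$--fold cyclic covering totally ramified over these two points, and unramified elsewhere, has genus $k$. Each additional pair of simple branch values with equal monodromy raises the genus by one. After precomposing with a diffeomorphism, we may assume the following.
\begin{itemize}
\item On the $l$th cap and the adjoining annulus $0\leq s\leq s_0$, we have $y=t_l+\varepsilon e^{k\zeta}$ for some $\varepsilon>0$.
\item All other critical points of $y$ lie in the interior of one lift of $\Delta$, which we again call $\Delta$.
\item In case (i), $y$ is holomorphic near the critical values of $h$.
\end{itemize}

Fix a smooth nondecreasing function $\mu(s)$ that vanishes for $s\leq(R+2)/k$ and equals $1$ near $s_0$. For an even integer $N\geq\delta/\varepsilon$, define $y_1\colon B_1\to E_1$ by
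\[
y_1=\bigl(\delta+(N\varepsilon-\delta)\mu(s)\bigr)e^{k\zeta}
\]
on the two annuli $0\leq s\leq s_0$, and by $y_1=Ny$ elsewhere. The formulas match because $Nt_l=0$. Put
\[
\lambda_1=\pi_1p+y_1\circ h\colon X_1\to E_1.
\]
This has the form required in Proposition~\ref{prop:glue} on $R\leq\sigma\leq R+2$.

\begin{lem}\label{lem:sides}
For all sufficiently large even $N$, the map $\lambda_1$ is admissible and has no critical points in the neck.
\end{lem}

\begin{proof}
On the annuli, $dy_1$ sends $\partial_s$ and $\partial_\theta$ to orthogonal vectors of length at least $k\delta$. By \eqref{eq:k}, $d\lambda_1$ is invertible on horizontal planes there. So there are no critical points in the neck.

Over $\Delta$, equation \eqref{eq:disk} gives $\lambda_1(x,u)=\pi_1p_F(x)+Ny(u)$. Both summands are branched coverings of surfaces, so $\lambda_1$ is admissible there.

Now remove the annuli and the interior of $\Delta$ from the base, and remove any fixed open neighborhood of $\Crit(h)$ from the total space. On the closure of what remains, $h$ is a submersion and $y$ is a local diffeomorphism. On horizontal planes, $d\lambda_1$ is the sum of $N\,dy$ and a term independent of $N$. Hence $\lambda_1$ is a submersion on this compact set for large $N$. It remains to examine a neighborhood of $\Crit(h)$ that does not depend on $N$.

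In case (ii), the map $p$ is constant near each critical point of $h$, and $y$ is a local diffeomorphism at its image. So $\lambda_1$ has a node at that point and no other critical point nearby.

In case (i), let $D_C$ be a union of small disjoint open disks about the points of $S\cup T$, on which $\kappa$ is holomorphic. Let $D_B$ be a union of small disjoint open disks about the critical values of $h$ in $B_1$, on which $y$ is holomorphic. Then $\lambda_1$ is holomorphic on
\[
U=(q,h)^{-1}(D_C\times D_B).
\]
Choose an open neighborhood $U'$ of the compact set $\Crit(h)\cap q^{-1}(S\cup T)\cap X_1$ whose closure is a compact subset of $U$.

Every critical point of $h$ in $X_1\setminus U'$ is ordinary, and $\pi_1\kappa$ is a local diffeomorphism at its image under $q$. Near such a point, $h$ is constant on the curves $b=\mathrm{const}$, while $\pi_1p$ is a local diffeomorphism on them. So $\lambda_1$ is a submersion on a neighborhood of that point, for every $N$. Together with the preceding estimate, this shows that for large $N$ all remaining critical points of $\lambda_1$ lie in $U'$. They form a compact analytic subset of $U$.

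Suppose that this subset contains an irreducible curve $\Gamma$. Since $\Gamma$ is compact and maps to a product of disks, it is contracted by $(q,h)$. Thus $q(\Gamma)\in S$. By \eqref{eq:kappa}, in local coordinates on $C$ and $\widetilde B$ we have
\[
d\lambda_1=c_1\,dq+Nc_2\,dh\qquad\text{along }\Gamma,
\]
where $c_1$ and $c_2$ are nonzero constants independent of $N$. If this vanished along $\Gamma$ for two values of $N$, then $dq$ and $dh$ would both vanish along $\Gamma$, contrary to (i). There are only finitely many contracted curves. So for large $N$ the critical points in $U$ are isolated.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:c}}

Take $N$ large and even. By adding small constants multiplied by cutoffs near the critical points of $\lambda_j$, we arrange that no point of $E_j[2]$ is a critical value. Since $k\geq2$, Lemma~\ref{lem:sides} and Proposition~\ref{prop:glue} give a Lefschetz fibration $f\colon\widetilde X\to S^2$ homotopic to $f_0$. The cover $\widetilde X$ does not depend on $N$.

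To see that the genus is unbounded, let $\Omega_V$ and $\Omega_S$ be area forms of total area $1$ on $V$ and $S^2$. Let $\Omega_j$ be the flat area form on $E_j$ cohomologous to $\wp_j^*\Omega_S$. The degree of $p$ on a regular fiber of $f$ is
\[
d_N=\int_{\widetilde X}f_0^*\Omega_S\wedge p^*\Omega_V.
\]
The small perturbation above does not affect this integral, so we ignore it. The map $f_0$ is independent of $N$ on $\{|\sigma|\leq R+2\}$ and equals $\wp_j\lambda_j$ elsewhere. By Stokes' theorem,
\[
d_N=\sum_{j=1}^2\int_{X_j}\lambda_j^*\Omega_j\wedge p^*\Omega_V+O(1)
=d\,\sum_{j=1}^2\int_{B_j}y_j^*\Omega_j+O(N),
\]
where $d>0$ is the degree of $p$ on a fiber of $h$. The second equality holds because $dy_j=O(N)$ and $p$ is independent of $N$.

The last sum is at least a positive constant times $N^2$, so $d_N\to\infty$. By Kneser's inequality, a surface that maps to $V$ with degree $d_N>0$ has genus at least $4d_N+1$. This proves Theorem~\ref{thm:c}. \qed

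\subsection{Proof of Theorem~\ref{thm:b}}

Let $Y$ be the blow-up of $\CP^1\times\CP^1$, with affine coordinates $(x,y)$, at the points $(0,0)$, $(1,1)$ and $(\infty,\infty)$. Let $H$ be the normalization of $Y$ in the field generated by fifth roots of
\[
x,\qquad 1-x,\qquad y,\qquad 1-y,\qquad x-y.
\]
This is Hirzebruch's surface of exponent $5$ for the complete quadrilateral \cite{Hir}. The covering $H\to Y$ is ramified with index $5$ along the ten $(-1)$--curves of $Y$ and nowhere else. Hirzebruch showed that $H$ is a smooth surface of general type with $c_1^2=3c_2$. By Yau's theorem \cite{Yau}, it is a compact quotient of the complex $2$--ball.

Let $\Phi$ be the Fermat quintic, which has genus $6$. The pairs of roots
\[
q=\bigl(x^{1/5},(1-x)^{1/5}\bigr),\qquad h=\bigl(y^{1/5},(1-y)^{1/5}\bigr)
\]
define a surjective holomorphic map $(q,h)\colon H\to\Phi\times\Phi$.

We claim that the fibers of $h$ are reduced. Each fiber of $y\colon Y\to\CP^1$ over $0$, $1$ or $\infty$ is the reduced union of two $(-1)$--curves. The covering $H\to Y$ has index $5$ along both, and $\Phi\to\CP^1$ has index $5$ over these three points. So the corresponding fibers of $h$ are reduced. Every other fiber of $y$ is a smooth irreducible curve not contained in the branch locus, so its preimage is reduced as well.

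Thus $dh$ does not vanish along any curve, and case (i) of Theorem~\ref{thm:c} applies. A finite cover of $H$ is again a compact ball quotient, which proves Theorem~\ref{thm:b}. \qed

\begin{cor}
The fibrations of Theorems~\ref{thm:a} and~\ref{thm:b} have no continuous sections, and none of their multisections has a spherical component. For those of Theorem~\ref{thm:b}, every component of every multisection has genus at least $2$.
\end{cor}

\begin{proof}
A section, or a component of a multisection, has positive degree over $S^2$, so it is homologically nontrivial. Every map of a sphere to an aspherical manifold is null-homotopic. In a closed negatively curved manifold, every abelian subgroup of the fundamental group is cyclic, so every map of a torus factors through a circle up to homotopy.
\end{proof}

\section{Epilogue: obstructions and questions}\label{sec:epilogue}

The hypothesis that both $C$ and $B$ have genus at least $2$ is needed in Theorem~\ref{thm:c}. For $n\geq1$, every finite cover of $T^2\times\Sigma_n$ is a product of a circle and a $3$--manifold. A Lefschetz fibration over $S^2$ on such a cover would have fiber genus at least $2$, since the fundamental group of the fiber surjects onto that of the total space. It would therefore be symplectic, and \cite{CM} shows that it could have no critical points.

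The existence of a Lefschetz fibration over $S^2$ passes to finite covers, but it does not pass to finite quotients.

\begin{prop}
Let $X$ be the quotient of the bidisk by a torsion-free cocompact lattice in $\mathrm{PSL}_2(\R)\times\mathrm{PSL}_2(\R)$. If $b_2(X)=2$, then $X$ admits no Lefschetz fibration over $S^2$.
\end{prop}

\begin{proof}
The canonical class of $X$ is $K=K_1+K_2$, where each $K_j$ is the Euler class of a flat circle bundle, $K_j^2=0$, and $K_1\cdot K_2>0$. In particular $b_2^+(X)=1$, and $K_1,K_2$ form a basis of $H^2(X;\R)$.

Suppose that $X$ has a Lefschetz fibration over $S^2$ with fiber $F$ of genus $g$. Then $g\geq2$, since $\pi_1(X)$ is not abelian, and there is a symplectic form for which $F$ is symplectic \cite[Theorem~10.2.18]{GS}. On a closed $4$--manifold with $b_2^+=1$, the symplectic canonical class is unique up to sign and orientation-preserving diffeomorphism \cite[Theorem~1]{LL}. After moving the fibration by a diffeomorphism, adjunction gives $|K\cdot F|=2g-2$. Since $F^2=0$, one of $K_1\cdot F$ and $K_2\cdot F$ vanishes. So $|K_j\cdot F|=2g-2$ for the other index $j$.

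The class of $F$ is also represented by the normalization of a singular fiber. This surface has Euler characteristic $4-2g$, and it has no spherical components because $\pi_2(X)=0$. The Milnor--Wood inequality \cite{Woo} gives $|K_j\cdot F|\leq2g-4$, a contradiction.
\end{proof}

For example, Beauville's surface $(\Phi\times\Phi)/(\Z/5)^2$ has $b_2=2$ \cite[Chapter~X]{Bea}. It admits no Lefschetz fibration over $S^2$, while a finite cover of it does, by Theorem~\ref{thm:c}. This suggests asking for virtual fibrations in general.

\begin{question}
Does every compact complex hyperbolic surface have a finite cover that admits a Lefschetz fibration over $S^2$? Does every surface bundle with fiber and base of genus at least $2$?
\end{question}

Our construction needs a curve with two suitable elliptic quotients, and it does not reach the smallest product.

\begin{question}
Does $\Sigma_2\times\Sigma_2$ admit a Lefschetz fibration over $S^2$? What is the smallest genus of a Lefschetz fibration over $S^2$ with aspherical total space?
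\end{question}

Finally, there is the real hyperbolic case of the question in \cite{BH}; compare \cite[Problem~4.95(a)]{K3}. Theorem~\ref{thm:b} shows that an obstruction cannot come from asphericity, negative curvature, or word hyperbolicity of the fundamental group alone. In the other direction, a closed hyperbolic $4$--manifold satisfying hypothesis (ii) of Theorem~\ref{thm:c} would have a finite cover that is a Lefschetz fibration over $S^2$.

\end{document}
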